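\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\lm}{\lambda}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sc}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title{Super Matrix Invariants for All Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berele expressed the multiplicities $m_\lm$ in the trace cocharacter of $M_{k,\ell}$ as complex integrals when $\lm$ is large. We show that the same integrand, integrated over one explicit cycle, gives $m_\lm$ for every non-empty $\lm$. This solves a problem of Budzik. We also decide exactly when the standard torus suffices, by finding all $\lm$ with $m_\lm\ne0$. For $k\ge2$ and $\ell\ge1$ these are all the partitions in the $(k^2+\ell^2,2k\ell)$ hook except $(1^2)$. Finally, we describe the denominators of the Poincar\'e series.
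\end{abstract}

\section*{Introduction}

Let $H(k,\ell)$ be the set of partitions $\mu$ with $\mu_{k+1}\le\ell$, and define $m_\lm=m_\lm(k,\ell)$ by the decomposition of $S_n$-characters
$$\sum_{\mu\in H(k,\ell),\ \mu\vdash n}\chi^\mu\otimes\chi^\mu=\sum_{\lm\vdash n}m_\lm\chi^\lm .$$
For $\ell=0$ these numbers count invariants of $k\times k$ matrices, and Weyl's integration formula computes them \cite{F}. In general they count invariants of supermatrices and form the pure trace cocharacter of $M_{k,\ell}$, see \cite{B88}. Conjugating $\mu$ shows that $m_\lm(k,\ell)=m_\lm(\ell,k)$, so we take $k\ge\ell$.

Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_\ell\}$. Form the multisets $Z_0=XX^{-1}\cup YY^{-1}$ and $Z_1=XY^{-1}\cup YX^{-1}$, and put
$$\Delta=\frac{\prod_{i\ne j}(1-x_i/x_j)\prod_{i\ne j}(1-y_i/y_j)}{\prod_{z\in Z_1}(1+z)},\qquad
\Omega=\frac{\Delta}{(2\pi i)^{k+\ell}}\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dy_\ell}{y_\ell}.$$
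Write $HS_\lm$ for the hook Schur function and $\TT$ for the unit torus. The main theorem of Berele's paper \cite[Theorem 1.8]{B12} is the formula
\begin{equation}
m_\lm=\frac1{k!\,\ell!}\oint_{\TT} HS_\lm(Z_0;Z_1)\,\Omega \label{eq:B}
\end{equation}
for \emph{large} $\lm$. This means that $\lm$ lies in $H(k^2+\ell^2,2k\ell)$ but not in the corresponding hook for any smaller pair $(k,\ell)$.

For general $\lm$ the integrand has poles on $\TT$. Let $m'_\lm(k,\ell)$ be the right side of \eqref{eq:B} taken over a \emph{standard torus}, one on which $|x_i|>|y_j|$ for all $i,j$. (The opposite inequalities give the same value, by inversion of the variables.) Budzik \cite{Bu} conjectured that
\begin{equation}
m_\lm(k,\ell)=\sum_{j=0}^\ell m'_\lm(k-j,\ell-j). \label{eq:Bu}
\end{equation}
Berele \cite{B26} proved this and deduced that the Poincar\'e series are rational; see also \cite[\S5.2]{BG}. We consider three further problems.

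\begin{description}
\item[Problem 1] Equation \eqref{eq:Bu} involves $\ell+1$ integrands in different numbers of variables. Budzik \cite[\S I]{Bu} asks for a single integral, with a prescription for the contour, which gives the whole sum.
\item[Problem 2] Find the exact range of \eqref{eq:B} on the standard torus. By \eqref{eq:Bu} the error is $m_\lm(k-1,\ell-1)$, so one must decide which multiplicities are zero.
\item[Problem 3] For finite sets of variables $T$ and $U$, let $P(k,\ell)=\sum_\lm m_\lm HS_\lm(T;U)$. Berele \cite{B12} asks for the form of the denominator of this series.
\end{description}

Let $w$ be a word with $k$ letters $\sx$ and $\ell$ letters $\sy$. Read the $i$th $\sx$ as $x_i$ and the $j$th $\sy$ as $y_j$. Let $\TT_w$ be a torus on which the variables run over positively oriented circles about $0$, with radii decreasing from left to right in $w$. Extend the notation linearly in $w$, and define a cycle with rational coefficients by
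$$\Gamma=\sum_{\substack{0\le j\le\ell\\ 2j<k+\ell}}\frac{k!\,\ell!}{(k-j)!\,(\ell-j)!\,(k+\ell-2j)^j}\;\TT_{\sx^{k-j}(\sx\sy-\sy\sx)^j\sy^{\ell-j}}.$$
The coefficients of the tori add up to $1$. So $\Gamma$ can be replaced by $\TT$ whenever the integrand has no poles at $x_i=-y_j$.

\begin{thm}\label{th:A}
Let $k\ge\ell\ge1$. For every partition $\lm$,
$$m_\lm=\frac1{k!\,\ell!}\oint_\Gamma HS_\lm(Z_0;Z_1)\,\Omega,$$
except when $k=\ell$ and $\lm$ is empty. In that case no cycle gives the correct value $m_\emptyset=1$.
\end{thm}

We also show that no single torus can take the place of $\Gamma$ unless $k=\ell=1$. The answer to Problem 2 comes from the next theorem.

\begin{thm}\label{th:B}
Let $k\ge\ell\ge0$. Then $m_\lm(k,\ell)\ne0$ if and only if $\lm$ lies in $H(k^2+\ell^2,2k\ell)$ and is not one of the following \emph{exceptional} partitions.
\begin{center}
\begin{tabular}{ll}
$(k,\ell)$ & exceptional partitions\\ \hline
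$k\ge2$, $\ell\ge1$ & $(1^2)$\\
$(1,1)$ & $(1^{2j})$ with $j\ge1$\\
$k\ge3$, $\ell=0$ & $(q^{k^2})+(1^2)$ and $(q^{k^2})+(1^{k^2-2})$ with $q\ge0$\\
$(2,0)$ & $(p,p,q,q)$ with $p-q$ odd and $q\ge0$\\
$(1,0)$, $(0,0)$ & none
\end{tabular}
\end{center}
\end{thm}

\begin{cor}\label{cor:B}
Let $k\ge\ell\ge1$. Formula \eqref{eq:B} holds on the standard torus if and only if either $\lm\notin H((k-1)^2+(\ell-1)^2,\,2(k-1)(\ell-1))$, or $\lm$ is exceptional for $(k-1,\ell-1)$.
\end{cor}

The vanishing outside the hook is due to Berele and Regev \cite{BReg}. The cases $(2,0)$ and $(1,1)$ follow from known explicit formulas \cite{F,Re,B12}. Letting $k$ and $\ell$ grow recovers Frumkin's theorem \cite{Fr} that, for $n\ne2$, the conjugation representation of $S_n$ contains every irreducible. The strategy of cutting a partition into pieces and multiplying highest weight vectors was used by Ikenmeyer and Panova \cite{IP} for rectangular Kronecker coefficients. The extra difficulty here is that superalgebras have zero divisors, so such products can vanish.

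For Problem 3, we show that the kind of denominator found in \cite[Corollary 2.2]{B12} for the typical part of the series serves for the whole series.

\begin{thm}\label{th:C}
The series $P(k,\ell)$ is a polynomial divided by a product of factors $1-w$. Each $w$ is either a monomial in $T$ of degree at most $k$, or a monomial of total degree at most $k+\ell$ whose degree in $U$ is one of $2,4,\ldots,2\ell$.
\end{thm}

We do not determine the denominator in lowest terms, and we do not treat the question in \cite{B12} about functional equations.

\section{Integrals for the Multiplicities}

\begin{nota}
We work over $\mathbb C$. We write $S_\lm$ for the Schur function, $\lm'$ for the conjugate partition, and $\gamma^\lm_{\mu\nu}$ for the multiplicity of $\chi^\lm$ in $\chi^\mu\otimes\chi^\nu$. The partition $\lm+\kappa$ is the row by row sum, and $\lm\cup\kappa$ has the rows of both. Let $H'(k,\ell)=H(k,\ell)\setminus H(k-1,\ell-1)$ for $\ell\ge1$, and let $H'(k,0)=H(k,0)$. Thus
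\begin{equation}
H(k,\ell)=\bigsqcup_{j=0}^\ell H'(k-j,\ell-j). \label{eq:layers}
\end{equation}
\end{nota}

We quote three facts about hook Schur functions.

\begin{thm}[Berele--Regev \cite{BReg}; Rosas \cite{Ro} for (c)]\label{th:HS}\leavevmode
\begin{enumerate}
\item[(a)] $HS_\mu(X;Y)=\sum_{\kappa\subseteq\mu}S_\kappa(X)S_{\mu'/\kappa'}(Y)$ is obtained from $S_\mu$ by replacing each power sum $p_r$ by $\sum x_i^r-\sum(-y_j)^r$. It is non-zero exactly when $\mu\in H(k,\ell)$.
\item[(b)] If $\mu\in H'(k,\ell)$, then $HS_\mu(X;Y)=S_{\alpha(\mu)}(X)S_{\beta(\mu)}(Y)\prod(x_i+y_j)$, where $\alpha(\mu)=(\mu_1-\ell,\ldots,\mu_k-\ell)$ and $\beta(\mu)=(\mu_{k+1},\mu_{k+2},\ldots)'$.
\item[(c)] $HS_\lm(XX',YY';XY',YX')=\sum\gamma^\lm_{\mu\nu}HS_\mu(X;Y)HS_\nu(X';Y')$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $\mathcal R$ be the polynomial ring in the $p_r$, where $r$ runs over the non-zero integers. For a word $w$ with $k$ letters $\sx$ and $\ell$ letters $\sy$, and for $g\in\mathcal R$, put
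$$I_w(g)=\oint_{\TT_w}g\,\Omega,\qquad\text{where } p_r=\sum x_i^r-\sum(-y_j)^r .$$
For the empty word this is the constant term of $g$. Let $g_{\mu\nu}\in\mathcal R$ be $S_\mu$ written in $p_1,p_2,\ldots$ times $S_\nu$ written in $p_{-1},p_{-2},\ldots$, and let $g_\lm=\sum\gamma^\lm_{\mu\nu}g_{\mu\nu}$.
\end{defn}

For every $(k,\ell)$, the element $g_{\mu\nu}$ specializes to $HS_\mu(X;Y)HS_\nu(X^{-1};Y^{-1})$, and $g_\lm$ specializes to $HS_\lm(Z_0;Z_1)$.

The next lemma, together with \eqref{eq:layers}, implies the known formula \eqref{eq:Bu}. We have not seen the argument of \cite{B26}. We include a proof for completeness and claim no novelty for it.

\begin{lem}\label{lem:orth}
$I_{\sx^k\sy^\ell}(g_{\mu\nu})$ equals $k!\,\ell!$ if $\mu=\nu\in H'(k,\ell)$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
For $\ell=0$ this is the orthonormality of Schur functions. Let $\ell\ge1$. We may assume that $\mu,\nu\in H(k,\ell)$, that the $x_i$ have a common radius, and that the $y_j$ have a common smaller radius. Expand
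$$\prod_{z\in Z_1}(1+z)^{-1}=(x_1\cdots x_k)^{-\ell}(y_1\cdots y_\ell)^k\prod(1+y_j/x_i)^{-2}$$
in powers of the $y_j/x_i$.

As a function of $X$, the product of this series with $g_{\mu\nu}$ is a sum of multiples of $S_\kappa(X)S_\rho(X^{-1})$ with $\kappa\subseteq\mu$ and $\rho_k\ge\ell$. If $\mu_k<\ell$, then $\kappa\ne\rho$ in every term, and the integral over $X$ is zero. As a function of $Y$, the product is a sum of multiples of $S_\rho(Y)S_\kappa(Y^{-1})$ with $\kappa\subseteq\nu'$ and $\rho_\ell\ge k$. So the integral is also zero if $\nu'_\ell<k$.

In the remaining case $\mu,\nu\in H'(k,\ell)$. As in \cite{B12}, Theorem \ref{th:HS}(b) cancels the denominator $\prod(x_i+y_j)(x_i^{-1}+y_j^{-1})$ of $\Delta$, and orthonormality gives the result.
\end{proof}

We now compute the effect of moving one circle past another. The calculation is of the kind used for commutators of vertex operators \cite{FK}. Let $h(w)$ be the number of $\sx$'s in $w$ minus the number of $\sy$'s.

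\begin{lem}\label{lem:cross}
For all words $u$ and $v$,
$$I_{u\sx\sy v}-I_{u\sy\sx v}=\bigl(h(u)-h(v)\bigr)I_{uv}.$$
\end{lem}
\begin{proof}
Change the sign of every $y_j$. This preserves the tori and moves the poles to $x_i=y_j$. Let $x$ and $y$ be the two variables being exchanged. Let $\Delta_0$ and $g_0$ denote $\Delta$ and $g$ formed from the other variables $x',y'$. Then
$$\Delta=-\frac{xy}{(x-y)^2}\,\frac{\phi(x)}{\phi(y)}\,\Delta_0,\qquad
\phi(z)=\frac{\prod_{x'}(1-z/x')(1-x'/z)}{\prod_{y'}(1-z/y')(1-y'/z)}.$$
Also $g=g_0$ at $x=y$. With all variables but $x$ fixed, the two integrals in $x$ differ by the residue of $g\Delta\,dx/x$ at $x=y$. This residue is
$$-\Delta_0\left(g_0\,\frac{y\phi'(y)}{\phi(y)}+y\,\frac{\partial g}{\partial x}\Big|_{x=y}\right).$$
Now average over the circle of $y$. The second term in the parentheses equals $\sum_{r\ne0}ry^r(\partial g/\partial p_r)_0$, so its average is zero.

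The average of $y\phi'/\phi$ is the winding number of $\phi$. The function $(1-z/c)(1-c/z)=-(z-c)^2/(cz)$ has winding number $1$ if $c$ is inside the circle and $-1$ if $c$ is outside. The variables of $v$ are inside and those of $u$ are outside. So $\phi$ has winding number $h(v)-h(u)$. Integrating over the other variables gives the lemma.
\end{proof}

\begin{thm}\label{th:orth}
Let $k\ge\ell\ge1$, and if $k=\ell$ assume that $\mu$ and $\nu$ are not both empty. Then $\frac1{k!\,\ell!}\oint_\Gamma g_{\mu\nu}\,\Omega$ equals $1$ if $\mu=\nu\in H(k,\ell)$, and equals $0$ otherwise.
\end{thm}
\begin{proof}
Remove the factors $\sx\sy-\sy\sx$ from $\sx^{k-j}(\sx\sy-\sy\sx)^j\sy^{\ell-j}$ one at a time, using Lemma \ref{lem:cross}. At each step $h(u)-h(v)=k+\ell-2j$. Hence
\begin{equation}
\frac1{k!\,\ell!}\oint_\Gamma g\,\Omega=\sum_{\substack{0\le j\le\ell\\ 2j<k+\ell}}\frac{I_{\sx^{k-j}\sy^{\ell-j}}(g)}{(k-j)!\,(\ell-j)!}. \label{eq:Gamma}
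\end{equation}
Apply Lemma \ref{lem:orth} and \eqref{eq:layers}. The only set in \eqref{eq:layers} which can be missed is $H'(0,0)=\{\emptyset\}$, and it occurs only when $k=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Multiply by $\gamma^\lm_{\mu\nu}$ in Theorem \ref{th:orth} and sum. The result is $\sum_{\mu\in H(k,\ell)}\gamma^\lm_{\mu\mu}=m_\lm$.

Now let $k=\ell$. After changing the signs of the $y_j$, the form $\Omega$ is a constant times
$$\frac{\prod_{i<j}(x_i-x_j)^2(y_i-y_j)^2}{\prod_{i,j}(x_i-y_j)^2}\,dx_1\wedge\cdots\wedge dy_k.$$
Take as coordinates $x_1$ and the differences between the other variables and $x_1$. Then $\Omega=dx_1\wedge\eta$, where $\eta$ is a holomorphic form of top degree in the differences alone. So $\Omega=d(x_1\eta)$, and its integral over any cycle avoiding the poles is zero.
\end{proof}

\begin{thm}
If $k\ge\ell\ge1$ and $k\ge2$, then Theorem \ref{th:A} fails for some non-empty $\lm$ when $\Gamma$ is replaced by any multiple of a single torus $\TT_w$.
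\end{thm}
\begin{proof}
Put $L_j=I_{\sx^{k-j}\sy^{\ell-j}}$. By Lemma \ref{lem:orth}, $\sum_nL_j(g_{(n)})t^n$ is a non-zero multiple of the generating function of $H'(k-j,\ell-j)$. This has a pole of order $k+\ell-2j$ at $t=1$. So the $L_j$ with $2j<k+\ell$ are linearly independent on the $g_{(n)}$, $n\ge1$, and the remaining $L_j$, if there is one, vanishes on them.

Let $e(w)$ be the sum of $(h(u)-h(v))^2$ over all factorizations $w=uv$. If $\delta=h(u)-h(v)$, then
$$e(u\sx\sy v)=e(uv)+\delta^2+(\delta+2)^2,\qquad e(u\sy\sx v)=e(uv)+\delta^2+(\delta-2)^2.$$
These differ by $8\delta$. So Lemma \ref{lem:cross} and induction give
$$I_w=L_0+\tfrac18\bigl(e(w)-e(\sx^k\sy^\ell)\bigr)L_1+\text{a combination of }L_2,L_3,\ldots.$$
Also $|\delta|\le k+\ell-2$, and $\delta=k+\ell-2$ when $u=\sx^{k-1}$ and $v=\sy^{\ell-1}$. By induction on $\ell$, it follows that $e(w)\le e(\sx^k\sy^\ell)$. Thus the coefficient of $L_1$ is at most $0$. But \eqref{eq:Gamma} is proportional to $L_0+k\ell L_1+\cdots$.
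\end{proof}

We will need the interpretation of $m_\lm$ by invariants. Let $V=\mathbb C^{k|\ell}$, and let $\g=V\otimes V^*$ be the general linear Lie superalgebra. Write $\Sc_\lm$ for the Schur functor on superspaces. By \cite{BReg,S}, the $\Sc_\mu(V)$ with $\mu\in H(k,\ell)$ are pairwise non-isomorphic irreducible $\g$-modules with characters $HS_\mu(X;Y)$, and the other $\Sc_\mu(V)$ are zero. So $\Sc_\mu(V)\otimes\Sc_\nu(V^*)$ has a one-dimensional space of invariants if $\mu=\nu\in H(k,\ell)$, and has no invariants otherwise. This module occurs $\gamma^\lm_{\mu\nu}$ times in the natural decomposition of $\Sc_\lm(V\otimes V^*)$. Hence
\begin{equation}
m_\lm=\dim\Sc_\lm(\g)^{\g}. \label{eq:inv}
\end{equation}
The same reasoning covers the version of Budzik's conjecture with vectors and covectors, stated in \cite[\S5.2]{BG}.

\begin{cor}
Let $M=\Sc_\lm(\g)\otimes\Sc_\rho(V)\otimes\Sc_\sigma(V^*)$, with character $g=g_\lm g_{\rho\sigma}$. Then
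$$\dim M^{\g}=\sum_{j=0}^\ell\frac{I_{\sx^{k-j}\sy^{\ell-j}}(g)}{(k-j)!\,(\ell-j)!}.$$
This equals $\frac1{k!\,\ell!}\oint_\Gamma g\,\Omega$ unless $k=\ell$ and $\lm,\rho,\sigma$ are all empty.
\end{cor}
\begin{proof}
The module $M$ is a direct sum of modules $\Sc_\mu(V)\otimes\Sc_\nu(V^*)$, and $g$ is the corresponding sum of the $g_{\mu\nu}$. Apply Lemma \ref{lem:orth} and Theorem \ref{th:orth}.
\end{proof}

\section{Non-zero Multiplicities for Supermatrices}

In this section we prove Theorem \ref{th:B} for $k\ge\ell\ge1$.

\begin{nota}
Put $a=k^2+\ell^2$, $d=k\ell$ and $G=GL_k\times GL_\ell$. The even part $\g_0$ of $\g$ has dimension $a$. The odd part is $\g_1=\n_+\oplus\n_-$, the sum of the two off-diagonal blocks. These blocks are dual $G$-modules under the form $\str(AB)$. Choose dual bases $E_1,\ldots,E_d$ of $\n_+$ and $F_1,\ldots,F_d$ of $\n_-$, and let
$$\Theta=E_1\cdots E_d\,F_1\cdots F_d$$
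in the enveloping algebra of $\g$.
\end{nota}

The following way of producing invariants is standard; see \cite{Go,LZ}.

\begin{lem}\label{lem:theta}
If $v\in\Sc_\lm(\g)^G$, then $\Theta v$ is $\g$-invariant.
\end{lem}
\begin{proof}
Assume that $\Theta v\ne0$. The vector $v_1=F_1\cdots F_dv$ is killed by $\n_-$ and spans a $\g_0$-module, so $L=\Lambda(\n_+)v_1$ is a $\g$-module. Every non-zero left ideal of $\Lambda(\n_+)$ contains $E_1\cdots E_d$. Hence $L$ is free of rank one over $\Lambda(\n_+)$, and every non-zero submodule of $L$ contains $\Theta v$. So $\Theta v$ generates an irreducible module. Since $\Theta v$ is killed by $\n_+$ and $\g_0$, this module has highest weight $0$ and is trivial.
\end{proof}

The operator $\Theta$ does not commute with multiplication by $G$-invariants. We therefore pass to its two extreme components, one suited to adding columns and the other to adding rows.

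\begin{defn}
For $\xi\in\g_1$ write $\ad\xi=\xi^++\xi^-$, where $\xi^+$ kills $\g_1$ and $\xi^-$ kills $\g_0$. Extend both as odd derivations to the tensor powers of $\g$, and hence to $\Sc_\lm(\g)$. Put $\Theta^\pm=E_1^\pm\cdots E_d^\pm F_1^\pm\cdots F_d^\pm$. We call $\lm$ \emph{good} if $\Theta^-$ is non-zero on $\Sc_\lm(\g)^G$.
\end{defn}

Since $\xi^+\eta^+=0$ on $\g$, the derivations $\xi^+$ anticommute with one another. So do the $\xi^-$. As $G$ acts on $\g_1$ with determinant $1$, both $\Theta^+$ and $\Theta^-$ commute with $G$.

\begin{lem}\label{lem:good}
If $\lm$ is good, then $m_\lm>0$. Moreover, $\lm$ is good if and only if $\Theta^+$ is non-zero on $\Sc_\lm(\g)^G$.
\end{lem}
\begin{proof}
Grade $\Sc_\lm(\g)$ by the number of odd tensor factors. Then $G$ preserves degrees and $\xi^\pm$ has degree $\pm1$. If $v$ is a homogeneous $G$-invariant with $\Theta^-v\ne0$, then $\Theta^-v$ is the lowest component of $\Theta v$. So $m_\lm>0$ by Lemma \ref{lem:theta} and \eqref{eq:inv}.

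The supertrace form induces a non-degenerate $\g$-invariant form on $\Sc_\lm(\g)$, under which different degrees are orthogonal. On each degree the adjoint of $\xi$ is $\pm\xi$. Comparing degrees, the adjoint of $\xi^-$ is $\pm\xi^+$, and so the adjoint of $\Theta^-$ is $\pm\Theta^+$. Since $G$ is reductive, the form is non-degenerate on $\Sc_\lm(\g)^G$. Both operators preserve this space, so one vanishes on it exactly when the other does.
\end{proof}

\begin{lem}\label{lem:add}
Let $\lm$ be good.
\begin{enumerate}
\item[(a)] If $\kappa$ has at most $a$ rows, then $\lm+\kappa$ is good.
\item[(b)] If $\rho_1\le2d$ and $|\rho|$ is even, then $\lm\cup\rho$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
For a superspace $W$ of large dimension, consider the free supercommutative algebra
$$\mathcal A=\Sym(\g\otimes W)=\bigoplus_\lm\Sc_\lm(\g)\otimes\Sc_\lm(W).$$
The $\xi^\pm$ act on $\mathcal A$ as derivations, compatibly with this decomposition.

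(a) Take $W$ purely even. The $GL(W)$-highest weight vectors of weight $\lm$ form a copy of $\Sc_\lm(\g)$. Choose one, $v$, which is $G$-invariant and has $\Theta^-v\ne0$. The algebra $\mathcal A$ is a free module over the polynomial ring $\Sym(\g_0\otimes W)$, which is killed by all $\xi^-$. Suppose that this ring contains a non-zero $G$-invariant highest weight vector $f$ of weight $\kappa$. Then $\Theta^-(fv)=f\,\Theta^-v\ne0$, and so $\lm+\kappa$ is good.

We can add one column at a time, so we only need $(\Lambda^j\g_0)^G\ne0$ for $j\le a$. The classical generating function of these spaces is
$$\prod_{i=1}^k(1+q^{2i-1})\prod_{i=1}^\ell(1+q^{2i-1}).$$
List the exponents in increasing order. The list begins $1,1$, and each later exponent is at most one more than the sum of those before it. Hence every power $q^j$ with $0\le j\le a$ occurs.

(b) Take $W$ purely odd. Now $\Sc_\lm(W)$ has highest weight $\lm'$, and $\mathcal A$ is free over the polynomial ring $\Sym(\g_1\otimes W)$, which is killed by all $\xi^+$. By Lemma \ref{lem:good} we can repeat the argument with $\Theta^+$. Since $\lm'+\rho'=(\lm\cup\rho)'$, it shows that $\lm\cup\rho$ is good provided that the $G$-character $S_{\rho'}(Z_1)$ contains the trivial character.

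Since $\n_-\cong\n_+^*$, this holds if the Littlewood--Richardson coefficient $c^\rho_{\tau\tau}$ is non-zero for some $\tau$ with $\tau_1\le d$. It is enough to add one even row or two odd rows at a time. For $\rho=(2i)$ take $\tau=(i)$. Two odd rows can be written as $\rho=(2i-1,2j+1)$ with $d\ge i>j\ge0$. Then $\tau=(i,j)$ has $c^\rho_{\tau\tau}=1$ by the Clebsch--Gordan rule.
\end{proof}

We still need one good partition from which to start. Let $c$ be the even member of $\{d,d+1\}$.

\begin{lem}\label{lem:seed}
The partition $(c,c)$ is good.
\end{lem}
\begin{proof}
Let $W$ be even with basis $w_1,w_2$. Identify $B\otimes w_i$, for $B\in\g_0$, with the function $\str(BA_i)$ of a pair $A_1,A_2\in\g_0$. The element
$$v=\prod_{i=1}^d(E_i\otimes w_1)\prod_{i=1}^d(F_i\otimes w_2)$$
of $\mathcal A$ is $G$-invariant. Since $[E_i,E_j]=[F_i,F_j]=0$, we have
$$\Theta^-v=\pm\det\bigl(\str([E_i,F_j]A_1)\bigr)\det\bigl(\str([E_i,F_j]A_2)\bigr)=\pm R(A_1)R(A_2),$$
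where $R(A)$ is the determinant of $\ad A$ on $\n_+$. If $A$ is diagonal, with entries $\alpha_i$ in the first block and $\beta_j$ in the second, then $R(A)=\prod(\alpha_i-\beta_j)$.

Put $Q(A)=R(A)\tr(A)^{c-d}$, where $\tr$ is the ordinary trace, and write
$$Q(sA_1+tA_2)=\sum_{i=0}^c q_i\,s^{c-i}t^i.$$
The $GL(W)$-module $\Theta^-(\mathcal A^G)$ contains $Q(A_1)Q(A_2)$. So it contains $Q(sA_1+tA_2)Q(s'A_1+t'A_2)$ whenever $st'\ne s't$, and hence it contains every product $q_iq_j$. In particular it contains
$$J=\sum_{i=0}^c(-1)^i\binom ci^{-1}q_iq_{c-i},$$
the quadratic invariant of a binary form of degree $c$. This is an $SL(W)$-invariant of degree $2c$. If it is non-zero, it spans a copy of $\Sc_{(c,c)}(W)$, and the lemma follows.

Let $A_2$ be the identity in the first block and zero in the second. Let $A_1$ be diagonal, with $\lceil k/2\rceil$ ones in the first block, $\lceil\ell/2\rceil$ ones in the second, and zeros elsewhere. For $A_1$ the number of pairs with $\alpha_i=\beta_j$ is
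$$\lceil k/2\rceil\lceil\ell/2\rceil+\lfloor k/2\rfloor\lfloor\ell/2\rfloor=c/2.$$
Each such pair contributes a factor $t$ to $R(sA_1+tA_2)$, and each other pair contributes $t\pm s$. Also $\tr A_1\ne0$. Thus $q_i=0$ for $i<c/2$, while $q_{c/2}\ne0$. Only the middle term of $J$ survives, and $J\ne0$.
\end{proof}

\begin{lem}\label{lem:wide}
If $k\ge2$, $\lm\in H(a,2d)$ and $\lm_2>c$, then $\lm$ is good.
\end{lem}
\begin{proof}
The columns of $\lm$ after the first $2d$ have length at most $a$. By Lemma \ref{lem:add}(a) we may delete them and assume that $\lm_1\le2d$. We still have $\lm_2>c$, because $c<2d$.

Suppose that $|\lm|-\lm_1-\lm_2$ is even. Then $(\lm_1,\lm_2)$ is good by Lemmas \ref{lem:seed} and \ref{lem:add}(a), and Lemma \ref{lem:add}(b) adds the other rows.

Otherwise some $\lm_i$ with $i\ge3$ is odd. Using parts (a), (b) and (a) of Lemma \ref{lem:add} in turn, we see that
$$(\lm_1-1,\lm_2-1),\qquad(\lm_1-1,\lm_2-1,\lm_i-1),\qquad(\lm_1,\lm_2,\lm_i)$$
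are good. The remaining rows have even sum, so they can be added.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B} for $\ell\ge1$]
If $\lm\notin H(a,2d)$, then $\Sc_\lm(\g)=0$ and $m_\lm=0$. Also $m_{(1^2)}=0$, since both irreducible characters of $S_2$ have trivial square.

For $k=\ell=1$ the multiplicities are known, see \cite{Re} and \cite[\S4.2]{B12}. If $\lm\in H'(2,2)$, then $m_\lm=2(\lm_1-\lm_2+1)$. If $\lm=(p+1,1^q)$, then $m_\lm$ is $p+1$ for $q$ even and $p$ for $q$ odd. So the zeros in $H(2,2)$ are exactly the $(1^{2j})$ with $j\ge1$.

Now let $k\ge2$ and use induction on $k+\ell$. Let $\lm\in H(a,2d)$ with $\lm\ne(1^2)$. If $\lm_2>c$, then $m_\lm>0$ by Lemmas \ref{lem:wide} and \ref{lem:good}. So assume that $\lm_2\le c$. The number $2(k-1)\ell$ is even and at least $d$, so it is at least $c$. Therefore $\lm\in H((k-1)^2+\ell^2,2(k-1)\ell)$. By induction
$$m_\lm(k,\ell)\ge m_\lm(k-1,\ell)>0,$$
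unless $(k,\ell)=(2,1)$ and $\lm=(1^{2j})$ with $j\ge2$. In that case $\mu=(j,2,1^{j-2})$ is a self-conjugate member of $H(2,1)$, so $\chi^\mu\otimes\chi^\mu$ contains the sign character $\chi^\lm$.
\end{proof}

\section{Non-zero Multiplicities for Ordinary Matrices}

We turn to $\ell=0$, which is needed for the case $\ell=1$ of Corollary \ref{cor:B}. The theorem is immediate for $k\le1$, so let $k\ge2$ and $N=k^2$.

By \eqref{eq:inv}, $m_\lm=\dim\Sc_\lm(M_k)^{GL_k}$, which is zero if $\lm$ has more than $N$ rows. Otherwise it is the dimension of the space of invariant polynomial functions of $A_1,\ldots,A_N\in M_k$ which are $GL_N$-highest weight vectors of weight $\lm$. So the set $\Sigma=\{\lm:m_\lm>0\}$ is closed under addition.

Write $\lm$ as a sum of columns $\omega_j=(1^j)$. The group $GL_k$ acts on $M_k$ with determinant $1$, and a module and its dual have equally many invariants. Hence $m_\lm$ is unchanged by deleting the columns $\omega_N$, and by replacing every $\omega_j$ by $\omega_{N-j}$. We call the second operation \emph{duality}.

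The number $m_{\omega_j}$ counts self-conjugate partitions of $j$ with at most $k$ rows. It is the coefficient of $q^j$ in $\prod_{i=1}^k(1+q^{2i-1})$. Induction on $k$ shows that, for $0\le j\le N$,
\begin{equation}
\omega_j\in\Sigma\iff j\ne2,\ N-2. \label{eq:col}
\end{equation}

\begin{lem}\label{lem:two}
$\Sigma$ contains $\omega_2+\omega_j$ for $1\le j\le N-1$. If $k\ge3$, it also contains $3\omega_2$ and $\omega_2+2\omega_{N-2}$.
\end{lem}
\begin{proof}
The character $\chi^{(2,1)}$ occurs in its own square, which settles $j=1$.

Let $2\le j\le N-2$ with $j\ne N-4$. By \eqref{eq:col} there is a self-conjugate partition $\mu$ of $n=j+2\ge4$ with at most $k$ rows. Tensoring with the sign character gives $\gamma^{\omega_2+\omega_j}_{\mu\mu}=\gamma^{(n-2,2)}_{\mu\mu}$. We recall the standard computation of this coefficient. The character $\chi^{(n-2,2)}$ is the difference of the permutation characters on the cosets of $S_{n-2}\times S_2$ and of $S_{n-1}$. Suppose that $\mu$ has $r$ removable boxes and $s$ removable dominoes. The restrictions of $\chi^\mu$ to the two subgroups are multiplicity free, with $r(r-1)+s$ and $r$ constituents respectively. Thus
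$$\gamma^{(n-2,2)}_{\mu\mu}=r(r-2)+s.$$
If $r=1$, then $\mu$ is a square and $s=2$. If $r=2$, then $s\ge1$ because $\mu\ne(2,1)$. So the coefficient is always positive.

For $k=2$ only $j=3$ remains, and it is dual to $j=1$. Let $k\ge3$. Then $\tr([A_1,A_2]^3)$ is a highest weight vector of weight $3\omega_2$. It is non-zero because every matrix of trace zero is a commutator.

The three remaining weights have the form $\omega_2+e\omega_{N-i}$, with $(i,e)$ equal to $(1,1)$, $(4,1)$ or $(2,2)$. The trace form gives a $GL_k$-isomorphism $\Lambda^{N-i}M_k\to\Lambda^iM_k$. It sends a non-zero $A_1\wedge\cdots\wedge A_{N-i}$ to $C_1\wedge\cdots\wedge C_i$, where the $C$'s form a basis of the orthogonal complement of the $A$'s. Compose it with the standard polynomial
$$s_i(C)=\sum_\sigma\operatorname{sgn}(\sigma)\,C_{\sigma(1)}\cdots C_{\sigma(i)}$$
to get an equivariant alternating function $\Phi(A_1,\ldots,A_{N-i})$ with values in $M_k$. Then $\tr([A_1,A_2]\Phi^e)$ is an invariant highest weight vector of weight $\omega_2+e\omega_{N-i}$.

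This vector is non-zero if we can find independent $C_1,\ldots,C_i$, and matrices $A_1,A_2$ orthogonal to them, with $\tr([A_1,A_2]s_i(C)^e)\ne0$. Indeed, $A_1,A_2$ then extend to a basis of the orthogonal complement of the $C$'s. In each row of the following table of matrix units the trace is $1$.
\begin{center}
\begin{tabular}{cccc}
$(i,e)$ & $A_1,A_2$ & $C_1,\ldots,C_i$ & $s_i(C)^e$\\ \hline
$(1,1)$ & $e_{12},e_{23}$ & $e_{31}$ & $e_{31}$\\
$(4,1)$ & $e_{33},e_{31}$ & $e_{11},e_{12},e_{22},e_{23}$ & $e_{13}$\\
$(2,2)$ & $e_{13},e_{31}$ & $e_{12},e_{21}$ & $e_{11}+e_{22}$
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B} for $\ell=0$]
We may assume that $\lm$ has fewer than $N$ rows.

Let $k\ge3$. Write $\lm=p\omega_2+q\omega_{N-2}+\rho$, where $\rho$ consists of the other columns, each of which lies in $\Sigma$. By Lemma \ref{lem:two} and duality, $\Sigma$ contains $r\omega_2$ and $r\omega_{N-2}$ for all $r\ne1$. So $\lm\in\Sigma$ unless $p=1$ or $q=1$, and by duality we may take $p=1$. If $q\ge1$, then $\omega_2+q\omega_{N-2}$ is the sum of an even multiple of $\omega_{N-2}$ and one of $\omega_2+\omega_{N-2}$, $\omega_2+2\omega_{N-2}$. So $\lm\in\Sigma$. If $q=0$ and $\rho$ is not empty, we combine $\omega_2$ with a column of $\rho$, and again $\lm\in\Sigma$. Only $\omega_2$ and its dual $\omega_{N-2}$ are left, and they are excluded by \eqref{eq:col}.

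Let $k=2$. Then \eqref{eq:col} and Lemma \ref{lem:two} leave only $\lm=(p,p)$ with $p$ odd. The invariants of two $2\times2$ matrices form a polynomial ring in the five functions $\tr A_i$ and $\tr A_iA_j$. As a $GL_2$-module this ring is $\Sym(W)\otimes\Sym(\Sym^2W)$, where $W=\mathbb C^2$. Every constituent of the second factor has even rows. By Pieri's rule, $(p,p)$ can arise only from a constituent whose first row is $p$. So $m_{(p,p)}=0$ for odd $p$.
\end{proof}

Corollary \ref{cor:B} now follows, since $m_\lm(k,\ell)-m'_\lm(k,\ell)=m_\lm(k-1,\ell-1)$.

\section{Denominators of Poincar\'e Series}

The poles at $x_i=-y_j$ prevent a direct use of the graph method of Van den Bergh \cite{V}, which was applied to the typical series in \cite{B12}. We remove these poles with Sylvester's classical symmetrizing operator.

\begin{nota}
For a $k$-element subset $B$ of $X\cup(-Y)$, let $X_B=B\cap X$ and $Y_B=\{y\in Y:-y\notin B\}$. Let $c_B=\prod(b-b')^{-1}$, where $b$ runs over $B$ and $b'$ runs over its complement in $X\cup(-Y)$.
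\end{nota}

\begin{lem}\label{lem:syl}
The sum $\sum_Bc_B\,HS_\mu(X_B;Y_B)$ equals $S_{\alpha(\mu)}(X)S_{\beta(\mu)}(Y)$ if $\mu\in H'(k,\ell)$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
We may assume that $\ell\ge1$. If $B\ne X$, then $|X_B|=k-j$ and $|Y_B|=\ell-j$ for some $j\ge1$. So if $\mu_k\ge\ell$, only $B=X$ can contribute. Since $c_X=\prod(x_i+y_j)^{-1}$, Theorem \ref{th:HS} gives the result.

Suppose that $\mu_k<\ell$. By Theorem \ref{th:HS}(a),
$$HS_\mu(X_B;Y_B)=HS_\mu(B;Y)=\sum_{\kappa\subseteq\mu}S_\kappa(B)S_{\mu'/\kappa'}(Y),$$
where we may take $\kappa$ to have at most $k$ rows. By Laplace expansion, $\sum_Bc_BS_\kappa(B)$ is an alternant in the variables $X\cup(-Y)$ divided by their Vandermonde determinant. The exponents of the alternant are $\kappa_1+k-1,\ldots,\kappa_k,\ell-1,\ldots,0$. Two of them coincide because $\kappa_k<\ell$, so the sum is zero.
\end{proof}

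\begin{proof}[Proof of Theorem \ref{th:C}]
Put $f_{\mu\nu}=\sum_\lm\gamma^\lm_{\mu\nu}HS_\lm(T;U)$. By \eqref{eq:layers}, it is enough to prove the assertion for the series $P'=\sum_{\mu\in H'(k,\ell)}f_{\mu\mu}$, for every $(k,\ell)$.

Let $X'$ and $Y'$ be new sets of $k$ and $\ell$ variables. Theorem \ref{th:HS}(c) and the Cauchy identity of Berele and Remmel \cite{BRem} show that
$$K(X,Y,X',Y')=\sum_{\mu,\nu} f_{\mu\nu}HS_\mu(X;Y)HS_\nu(X';Y')$$
is equal to
$$\prod_{z\in XX'\cup YY'}\frac{\prod_{u\in U}(1+uz)}{\prod_{t\in T}(1-tz)}\ \prod_{z\in XY'\cup YX'}\frac{\prod_{t\in T}(1+tz)}{\prod_{u\in U}(1-uz)}.$$
Let $D$ be the denominator of this product. Applying Lemma \ref{lem:syl} twice gives
\begin{align*}
K^\circ&:=\sum_{B,B'}c_Bc_{B'}K(X_B,Y_B,X'_{B'},Y'_{B'})\\
&\phantom{:}=\sum_{\mu,\nu\in H'(k,\ell)}f_{\mu\nu}\,S_{\alpha(\mu)}(X)S_{\beta(\mu)}(Y)S_{\alpha(\nu)}(X')S_{\beta(\nu)}(Y').
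\end{align*}
Each $K$ in the first line has denominator dividing $D$, so $DK^\circ$ is a polynomial in $T$ and $U$. By the second line, its coefficients are polynomials in the other variables.

Set $X'=X^{-1}$ and $Y'=Y^{-1}$. By orthonormality, $k!\,\ell!\,P'$ is the constant term in $X,Y$ of
$$K^\circ\prod_{i\ne j}(1-x_i/x_j)\prod_{i\ne j}(1-y_i/y_j).$$
So $P'$ is a finite combination, with coefficients in $\mathbb Q[T,U]$, of constant terms of series $z/D$, where $z$ is a Laurent monomial in $X,Y$.

Consider a directed graph on the vertices $X\cup Y$. For each ordered pair of vertices in the same set, equal or not, it has one edge labelled $t$ for each $t\in T$. For each ordered pair in different sets it has one edge labelled $u$ for each $u\in U$. Give an edge from $p$ to $q$ the weight $p/q$. Then $1/D$ is the generating function, by label and weight, of the monomials in the edges. The constant term of $z/D$ counts the monomials of weight $z^{-1}$.

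Every monomial is a product of simple cycles and an acyclic monomial, and there are only finitely many acyclic monomials of a given weight. Hence the monomials of weight $z^{-1}$ span a finitely generated module over the algebra generated by the simple cycles. By the Hilbert--Serre theorem, its series is a polynomial divided by $\prod(1-w)$, where $w$ runs over the products of the labels along simple cycles.

A simple cycle within $X$ or within $Y$ has at most $k$ edges, all labelled from $T$. Any other simple cycle has at most $k+\ell$ edges. It enters $Y$ some number $j$ of times, with $1\le j\le\ell$, and so it has degree $2j$ in $U$.
\end{proof}

\section{The Multiplicities $\bar m_\lm$}

The mixed trace multiplicities $\bar m_\lm$ are obtained by restricting $\sum\chi^\mu\otimes\chi^\mu$ from $S_{n+1}$ to $S_n$, where $\mu\vdash n+1$ runs over $H(k,\ell)$. They were computed for large $\lm$ in \cite[Theorem 3.2]{B12}. For them our results hold with no exceptional partitions.

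\begin{thm}
Let $k\ge\ell\ge1$. For every $\lm$,
$$\bar m_\lm=\frac1{k!\,\ell!}\oint_\Gamma\Bigl(\sum_{z\in Z_0\cup Z_1}z\Bigr)HS_\lm(Z_0;Z_1)\,\Omega,$$
and $\bar m_\lm>0$ if and only if $\lm\in H(k^2+\ell^2,2k\ell)$. If $k\ge2$, the standard torus gives the same value as $\Gamma$ if and only if $\lm\notin H((k-1)^2+(\ell-1)^2,\,2(k-1)(\ell-1))$. The series $\sum\bar m_\lm HS_\lm(T;U)$ has a denominator as in Theorem \ref{th:C}.
\end{thm}
\begin{proof}
By the branching rule $\bar m_\lm=\sum m_\nu$, where $\nu$ runs over the partitions obtained by adding a box to $\lm$. The integral formula follows from Theorem \ref{th:A} and Pieri's rule.

If $\lm$ is outside the hook, so is every $\nu$. If $\lm$ is inside, so is $\nu=\lm+(1)$. This $\nu$ is not exceptional, since the first two rows of an exceptional partition are equal. So $\bar m_\lm>0$. The same argument applies when $\ell=0$ and $k\ge1$. It therefore decides when the error $\bar m_\lm(k-1,\ell-1)$ on the standard torus is zero.

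For the last assertion, adjoin a variable $t_0$ to $T$. The series in question is the derivative of $P(k,\ell)$ with respect to $t_0$ at $t_0=0$.
\end{proof}

\section{Examples}

\subsection{The pair $(k,\ell)=(2,1)$}
Here $\Gamma=3\TT_{\sx\sx\sy}-2\TT_{\sx\sy\sx}$. On the second torus the variables $u=-y_1/x_1$ and $v=-x_2/y_1$ have absolute value less than $1$, and
$$\Delta=-\frac{(1-uv)^2}{(1-u)^2(1-v)^2}=-(1+2u+2v+2uv+\cdots).$$
Also
$$HS_{(1)}(Z_0;Z_1)=3-u-u^{-1}-v-v^{-1}+uv+(uv)^{-1}.$$
So for both $\lm=\emptyset$ and $\lm=(1)$ the integral over $\TT_{\sx\sy\sx}$ is $-1$. The integral over $\TT_{\sx\sx\sy}$ is $0$. Theorem \ref{th:A} gives the correct value $m_\lm=1$ in both cases.

A partition in $H(5,4)$ is large exactly when it contains $(3,3,3,1,1)$. By Corollary \ref{cor:B}, the standard torus gives $m_\lm$ exactly when $\lm$ has at least two rows.

\subsection{The pairs $(2,2)$ and $(3,1)$}
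For $(2,2)$ we have $\Gamma=3\TT_{\sx\sx\sy\sy}-2\TT_{\sx\sy\sx\sy}$. The standard torus suffices exactly when $\lm_3\ge3$ or $\lm$ is a single column of positive even length. For $(3,1)$ it suffices exactly when $\lm$ has at least five rows or $\lm=(p,p,q,q)$ with $p-q$ odd.

\subsection{Series in one variable}
Take $T=\{t\}$ and $U$ empty. Then $P(k,\ell)$ counts the partitions in $H(k,\ell)$, and \eqref{eq:layers} gives the known expression
$$\sum_{j=0}^\ell\frac{t^{(k-j)(\ell-j)}}{\prod_{i=1}^{k-j}(1-t^i)\prod_{i=1}^{\ell-j}(1-t^i)}.$$
For $k\ge2$, only the first term has a pole at a primitive $k$th root of unity. So the bound $k$ in Theorem \ref{th:C} cannot be lowered.

Take $T$ empty and $U=\{u\}$. Then $P(k,k)$ counts the self-conjugate partitions in $H(k,k)$, and it equals
$$\sum_{j=0}^k\frac{u^{j^2}}{\prod_{i=1}^j(1-u^{2i})}.$$
This has a pole at a primitive $2k$th root of unity. So for $k=\ell$ the bounds $k+\ell$ and $2\ell$ are attained as well.

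\end{document}
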